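\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mg}{\overline{\mathcal M}_{g}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cov}{\mathrm{Cov}}

\title[The slope of covers of an elliptic curve]{Colliding Ramification Points and the Slope of Covers of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the curve of genus $g$, degree $d$ covers of a fixed elliptic curve whose $2g-2$ simple branch points move with one parameter. We give a short proof of Chen's formula for the slope of $W$. The stable limits of these covers are finite over the elliptic curve, and adjunction shows that the degree of $\kappa$ is the number of collisions of ramification points. No admissible covers or blow-ups enter the proof.
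\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete curves in $\Mg$ are a basic tool for studying its effective divisors. Write $\lambda$ for the Hodge class and $\delta$ for the total boundary class. The \emph{slope} of a complete curve $B$ mapping to $\Mg$ is
$$s(B)=\frac{B\cdot\delta}{B\cdot\lambda}.$$
An effective divisor of class $a\lambda-b\delta$, with $a,b>0$, contains every irreducible curve of slope greater than $a/b$. With this in mind, Harris and Morrison \cite{HM1} computed slopes of families of covers of $\mathbb P^1$. Chen did so for covers of elliptic curves, first with one branch point \cite{C1} and then with simple branching \cite{C2}. Our aim is to simplify the proof of the slope formula, the main theorem of \cite{C2}.

Here is the setting. Fix integers $g,d\geq 2$, an elliptic curve $E$ and a smooth connected projective curve $X$. Let $\Gamma_1,\dots,\Gamma_{2g-2}$ be sections of $E\times X\to X$. Assume that the singularities of their union are $k>0$ ordinary nodes, lying over distinct points $b_1,\dots,b_k\in X$. Let $\overline{\mathcal H}_{d,g}$ be the coarse space of simply branched admissible covers of degree $d$ and genus $g$ with target of genus one, and put
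$$W=W_{d,g}=X\times_{\overline{\mathcal M}_{1,2g-2}}\overline{\mathcal H}_{d,g}.$$
We need very little from this definition. The curve $W$ is finite over $X$. Its points over a general $x\in X$ are the isomorphism classes of connected degree $d$ covers of $E$ simply branched at the points $\Gamma_i(x)$. Finally, there is a morphism $W\to\Mg$ taking such a cover to its source.

By Riemann's existence theorem, these covers are counted by their monodromy.

\begin{definition}\label{cov}
Let $\Cov$ be the set of tuples $(\alpha,\beta,\gamma_1,\dots,\gamma_{2g-2})$ in $S_d$ that generate a transitive subgroup, with every $\gamma_i$ a transposition and
$$\beta^{-1}\alpha^{-1}\beta\alpha=\gamma_1\cdots\gamma_{2g-2}.$$
It is the disjoint union of four subsets:
\begin{align*}
\Cov_0&:\ \gamma_1=\gamma_2,\text{ and }\langle\alpha,\beta,\gamma_3,\dots,\gamma_{2g-2}\rangle\text{ is transitive};\\
\Cov_1&:\ \gamma_1=\gamma_2,\text{ and }\langle\alpha,\beta,\gamma_3,\dots,\gamma_{2g-2}\rangle\text{ is not transitive};\\
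\Cov_2&:\ \gamma_1\text{ and }\gamma_2\text{ are disjoint};\\
\Cov_3&:\ \gamma_1\text{ and }\gamma_2\text{ share exactly one letter}.
\end{align*}
Let $N_i$ be the number of orbits in $\Cov_i$ under simultaneous conjugation.
\end{definition}

\begin{theorem}[{Chen \cite[Theorem 1.11]{C2}}]\label{slope}
For all $g$, $d$, $X$ and $\Gamma_i$ as above,
$$s(W)=\frac{72(N_0+N_1)}{9(N_0+N_1)+N_3}.$$
\end{theorem}

In view of Mumford's relation $12\lambda=\kappa+\delta$, the task is to find $W\cdot\delta$ and $W\cdot\kappa$. The proof in \cite{C2} blows up $E\times X$ to separate the sections and describes four kinds of admissible covers of the reducible fibers. It then counts their nodes with fractional weights, expands the square of the Riemann--Hurwitz formula, and evaluates each term on the blow-up. The rational components of the covers produce terms in $d$ and $N_2$, which cancel at the end. Van der Geer and Kouvidakis \cite{GK} use the same method for covers of $\mathbb P^1$, to reprove a formula of Kokotov, Korotkin and Zograf \cite{KKZ}.

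We leave the target alone and let the branch points collide. The limit is then a finite cover of $E$, and two features of an elliptic target do the work. First, a rational curve cannot cover $E$, so the limit is already stable. Second, $E$ has a nowhere vanishing differential, so the ramification curve $R$ of the family is itself a relative canonical divisor. Adjunction for $R$ reduces to the identity
$$\deg\kappa=\text{the number of collisions of ramification points}.$$
Now suppose two branch points are at a small distance $\varepsilon$. The ramification points above them are at distance about $\varepsilon$ for $\Cov_0$ and $\Cov_1$, and about $\varepsilon^{1/3}$ for $\Cov_3$. For $\Cov_2$ they stay apart. This accounts for the two numbers that we shall establish,
$$W\cdot\delta=2k(N_0+N_1),\qquad W\cdot\kappa=k\Big(N_0+N_1+\frac{N_3}{3}\Big).$$
Both are read from one lemma containing three local equations. Neither $d$ nor $N_2$ occurs in any intersection number along the way.

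The ingredients have precedents. Hurwitz spaces in which branch points may collide are developed by Deopurkar \cite{D}, and Deopurkar and Patel \cite{DP}, \cite{P} use them to study divisor classes for covers of $\mathbb P^1$. The local equations and the use of adjunction on a ramification curve are classical in the theory of multiple planes, cf.\ \cite{I}. The closest work concerns the divisor of abelian differentials with a multiple zero in the projectivized Hodge bundle. Its class was found by Korotkin and Zograf \cite{KZ} with the tau function and by Chen \cite{C3} with test curves. An approach of Zvonkine, cf.\ \cite[Section 4]{KSZ}, obtains it by differentiating a form along its zero locus, which is the same idea as our adjunction. Hamenst\"adt \cite{H} has a topological counterpart. To deduce Theorem \ref{slope} from that divisor class, one would still need the limits of the covers and their intersection multiplicities with the divisor, including at irreducible nodal curves. Our contribution is to apply adjunction directly to the finite covers of $E$, where both the divisor class and these multiplicities become unnecessary.

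The argument applies to each component of $W$. As a by-product, the expectation in \cite[Remark 2.4]{C2} that all components have the same slope turns out to fail.

\begin{corollary}\label{components}
For every $g\geq2$, the curve $W_{4,g}$ has a component of slope $8$ and a component of slope less than $8$.
\end{corollary}

Section 2 contains the whole proof of Theorem \ref{slope}, and Section 3 gives some consequences. The density and monodromy theorems of \cite{C2} are independent of the slope formula and are not treated here. The ground field is $\mathbb C$, and local coordinates are analytic. We fix a nonzero holomorphic differential $dz$ on $E$.

\section{The geometry of $W$}

Besides Riemann's existence theorem, adjunction and Riemann--Roch for curves, we use two standard facts.

\begin{itemize}
\item[(A)] For a family $T\to B$ of stable curves over a smooth complete curve, with smooth general fiber, $12\,B\cdot\lambda=B\cdot\kappa+B\cdot\delta$. Here $B\cdot\kappa=\omega_{T/B}^2$, and a node with local equation $xy=t^j$ contributes $j$ to $B\cdot\delta$. See \cite[Theorem 5.10]{M} and \cite[Chapter 3]{HM2}.
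\item[(B)] Two normal finite branched covers of a complex manifold are isomorphic if they are isomorphic over the complement of a nowhere dense analytic subset. This is a form of Riemann's extension theorem; see \cite[Exp.~XII, \S5]{SGA}.
\end{itemize}

\subsection{Stable limits}\

The cover at the generic point of a component of $W$ is defined over a finite extension of the function field. Hence there are a smooth complete curve $B$, possibly disconnected, and a finite surjection $B\to W$, such that the covers form a family $T^0\to E\times B^0$ over a dense open set $B^0\subset B$. We exclude from $B^0$ the points over $b_1,\dots,b_k$.

Make one more base change, by extracting a $d!$-th root of a rational function with a simple zero at each point of $B\setminus B^0$, and keep the same notation. Repeating components of $B$ if necessary, we may assume that $B$ has the same degree $n$ over every component of $W$. Let
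$$f\colon T\longrightarrow E\times B$$
be the normalization of $E\times B$ in the function fields of the components of $T^0$. This is a finite map extending the family.

For each $l$, take a small disc $D\subset E$ around the point where two sections meet over $b_l$, and a general point $x_l\in X$ very close to $b_l$. Over $x_l$, choose the generators in Definition \ref{cov} so that $\gamma_1,\gamma_2$ are loops in $D$ around the two branch points in $D$. Let $b\in B$ lie over $b_l$, and let $m=m(b)$ be the ramification index of $B\to X$ at $b$, a multiple of $d!$. There are $m$ points of $B$ over $x_l$ near $b$. Call $b$ \emph{nodal} if their covers belong to $\Cov_0\cup\Cov_1$, and \emph{triple} if they belong to $\Cov_3$. These conditions depend only on the topology of the cover over $D$, which is constant on a punctured neighborhood of $b$. Each cover occurs $n$ times over $x_l$, so summing over $l$ gives
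\begin{equation}\label{count}
\sum_{b\text{ nodal}}m(b)=nk(N_0+N_1),\qquad \sum_{b\text{ triple}}m(b)=nkN_3.
\end{equation}

\begin{lemma}\label{local}
Near any point $(p,b)\in E\times B$ there are coordinates $(z,t)$, with $t$ a coordinate on $B$ and $dz$ the fixed differential on each fiber, in which $T$ is a disjoint union of unramified sheets and pieces of the forms
$$\textup{(i)}\ \ z=c(t)+w^2,\qquad \textup{(ii)}\ \ w^2=z^2-t^{2m},\qquad \textup{(iii)}\ \ 2z=w^3-3t^{2m/3}w.$$
There is one piece \textup{(ii)} for each nodal $b$ and one piece \textup{(iii)} for each triple $b$, over the point where two sections meet. All other ramified pieces have the form \textup{(i)}.
\end{lemma}

\begin{proof}
Subtract a function on $X$ from a local primitive of $dz$, so that the sections through $(p,b)$, if any, become $z=0$ or $z=\pm u$. In the second case $u$ is a coordinate on $X$ by transversality, and we choose $t$ with $u=t^m$. Take a bidisc $D\times\Delta$ around $(p,b)$ that meets no other section. Fix $z_0\in D\setminus\{0\}$, and shrink $\Delta$ so that the sections miss $\{z_0\}\times\Delta$.

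Let $U$ be the complement in $D\times\Delta$ of the sections and the fiber $t=0$. Then $f$ is unramified over $U$, and $U$ is a fiber bundle over $\Delta\setminus\{0\}$. So $\pi_1(U)$ is generated by the loops in one fiber $t=t_0$, together with the loop
$$\ell=\{z=z_0,\ |t|=|t_0|\}.$$
The monodromy along $\ell$ is trivial. Indeed, if $b\in B^0$, then $f$ is unramified over the disc $\{z_0\}\times\Delta$. If $b\notin B^0$, the last base change makes this monodromy a $d!$-th power in $S_d$, since the curve $z=z_0$ is pulled back from $E\times X$.

By (B), it therefore suffices to exhibit a normal cover of $D\times\Delta$, branched only along the sections, that agrees with $T$ over the single fiber $t=t_0$. We omit unramified sheets. For one transposition take $z=w^2$. For two disjoint transpositions take the two pieces $z=\pm t^m+w^2$. For two equal transpositions take (ii), which is normal because it is a surface in $\mathbb C^3$ with an isolated singularity. For two transpositions sharing one letter we have $d\geq3$, so $3\mid m$, and we take the smooth surface (iii). Its critical points $w=\pm t^{m/3}$ lie over $z=\mp t^m$. Over $t=t_0$ it is thus a connected triple cover of $D$ with the required two simple branch points. There is only one such cover, because all ordered pairs of distinct transpositions in $S_3$ are conjugate.
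\end{proof}

\subsection{Slope}\

\begin{proposition}\label{delta}
The family $T\to B$ is stable, and $W\cdot\delta=2k(N_0+N_1)$.
\end{proposition}

\begin{proof}
The family is flat and proper, and its general fiber is connected of genus $g$. So all fibers are connected of arithmetic genus $g$. By Lemma \ref{local} they are smooth, except for one node
$$(z-w)(z+w)=t^{2m}$$
over each nodal $b$. Every component of a fiber maps onto $E$, so none is rational. Hence the fibers are stable.

The resulting map $B\to\Mg$ agrees with $B\to W\to\Mg$ on $B^0$, and therefore everywhere. By (A) and \eqref{count},
\[
n\,W\cdot\delta=\sum_{b\text{ nodal}}2m(b)=2nk(N_0+N_1).\qedhere
\]
\end{proof}

\begin{proposition}\label{kappa}
We have $W\cdot\kappa=k(N_0+N_1+N_3/3)$.
\end{proposition}

\begin{proof}
The pullback of $dz$ is a section of $\omega_{T/B}$. Let $R$ be its divisor of zeros. Lemma \ref{local} gives the following table.
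$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{piece}&\text{generator of }\omega_{T/B}&dz&\text{the curve }R\\ \hline
\text{(i)}&dw&2w\,dw&w=0\\
\text{(ii)}&dz/w&w\cdot dz/w&w=0,\ z=\pm t^{m}\\
\text{(iii)}&dw&\frac32(w^2-t^{2m/3})\,dw&w=\pm t^{m/3}
\end{array}
$$
Thus $R$ is reduced, and its normalization $\widetilde R$ is an unramified cover of $B$ of degree $2g-2$. Each singular point of $R$ consists of two smooth branches. They meet with multiplicity $m$ in case (ii) and $m/3$ in case (iii). By \eqref{count}, the total number of collisions is
$$\nu:=\operatorname{length}(\OO_{\widetilde R}/\OO_R)=nk\Big(N_0+N_1+\frac{N_3}{3}\Big).$$

We compute $\deg\omega_R$ in two ways. The surface $T$ has only hypersurface singularities, and $R$ is a Cartier divisor with $\OO_T(R)=\omega_{T/B}$. So the adjunction formula $\omega_R=\omega_T(R)|_R$ gives
$$\deg\omega_R=2\,\omega_{T/B}^2+(2g-2)\deg\omega_B.$$
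On the other hand,
$$\deg\omega_R=-2\chi(\OO_R)=2\nu-2\chi(\OO_{\widetilde R})=2\nu+(2g-2)\deg\omega_B.$$
Hence $n\,W\cdot\kappa=\omega_{T/B}^2=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
By (A) and the two propositions,
$$W\cdot\lambda=\frac{W\cdot\kappa+W\cdot\delta}{12}=\frac{k}{36}\big(9(N_0+N_1)+N_3\big).$$
This is positive, since $\Cov_0$ contains the tuple with $\alpha$ a $d$-cycle, $\beta=1$ and all $\gamma_i=(12)$. Dividing $W\cdot\delta=2k(N_0+N_1)$ by it gives the formula.
\end{proof}

\section{Applications}

\subsection{The slopes of $W_{2,g}$ and $W_{d,2}$}\

Two consequences noted in \cite{C2} serve as checks. For $d=2$ the set $\Cov_3$ is empty, so $s(W_{2,g})=8$.

Next, the normalization of the fiber over a nodal point $b$ is the cover of $E$ with monodromy $(\alpha,\beta,\gamma_3,\dots,\gamma_{2g-2})$. The node is therefore nonseparating exactly for $\Cov_0$, and $W\cdot\delta_0=2kN_0$. For $g=2$ we also get $W\cdot\delta_1=2kN_1$, and the relation $10\lambda=\delta_0+2\delta_1$ on $\overline{\mathcal M}_2$ becomes
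$$5N_3=27N_1-9N_0.$$
This agrees with the direct enumeration $(N_0,N_1,N_3)=(4,3,9)$ for $d=3$ in \cite[Section 3.4]{C2}.

\subsection{The components of $W_{d,g}$}\

Let $Z$ be an irreducible component of $W$. Among its points over $x_1,\dots,x_k$, let $A$ be the number in $\Cov_0\cup\Cov_1$ and $C$ the number in $\Cov_3$. On the part of $B$ over $Z$, the two sums in \eqref{count} equal $nA$ and $nC$. The proofs above then give
$$Z\cdot\delta=2A,\qquad Z\cdot\lambda=\frac{9A+C}{36}.$$
So $s(Z)\leq 8$ whenever the slope is defined, with equality exactly when $C=0$.

\begin{proof}[Proof of Corollary \ref{components}]
Over $x_1$, take the cover with $\alpha=\beta=(13)(24)$ and all $\gamma_i=(12)$. For $g=2$, this cover is used in \cite[Section 3.4]{C2} to show that $W$ can be reducible. The only transpositions in its monodromy group are $(12)$ and $(34)$. Up to conjugacy, this group is the same for all the simply branched covers in the same component. That component has $A>0$ and $C=0$, so its slope is $8$.

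Now take $\alpha=(12)$, $\beta=(1234)$, $\gamma_1=\beta^{-1}\alpha\beta$, and $\gamma_i=\alpha$ for $i\geq2$. This tuple lies in $\Cov_3$. Its component has $C>0$, so its slope is less than $8$.
\end{proof}

\end{document}
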